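# Block Graphs Are the Dividing Line for Hitting Connected Subgraphs under Structural Parameterizations

Claude

*Autonomous unpublished manuscript*

## Abstract

For a fixed graph $H$, the $H$-Subgraph Hitting problem asks for a smallest vertex set meeting every copy of $H$. Bougeret, Jansen, and Sau [ICALP 2024] parameterized it by the size of a modulator to graphs of small elimination depth. They showed that, among biconnected graphs $H$, only cliques admit polynomial kernels.

We give a dichotomy for every connected graph $H$. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, the problem has a polynomial kernel parameterized by a modulator to elimination distance at most $\lambda$ from $H$-free graphs if and only if $\lambda\le1$ or every block of $H$ is a clique. The same graphs $H$ form the dividing line for modulators to bounded treedepth, and the lower bound also holds for induced copies. When $H$ is a clique, we reduce the degree of the known kernel from a tower of height $\lambda$ to $2^{2^{O(\lambda)}}$, and we prove that a doubly exponential degree is necessary.

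## 1 Introduction

A *kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one of size bounded in terms of the parameter. It is *polynomial* if this bound is a polynomial. For vertex-deletion problems, one would like polynomial kernels for parameters much smaller than the solution size. A standard choice is the size of a *modulator*, that is, a vertex set $X$ such that $G-X$ belongs to a simple class.

Vertex Cover has polynomial kernels for modulators to forests [15] and to graphs of bounded treedepth [5]. The minor-closed classes that allow such a kernel are characterized in [3]. Jansen and Pieterse [16] extended the treedepth kernel to hitting any finite set of connected minors. For minors, dichotomies are now known in terms of the *elimination distance* of Bulian and Dawar [6], first for Feedback Vertex Set [9] and then for many other families [2]; see also [13].

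Bougeret, Jansen, and Sau [4] began the corresponding study of $H$-Subgraph Hitting ($H$-SH) and $H$-Induced Subgraph Hitting ($H$-ISH). They considered four measures, defined in Section 2, which satisfy
$$\mathsf{td}(G)\ \ge\ \mathsf{ed}_H(G)\ \ge\ \mathsf{ved}^+_H(G)\ \ge\ \mathsf{bed}^+_H(G).\tag{1}$$
The first two are the treedepth and the elimination distance to $H$-free graphs. Their main theorem concerns *biconnected* $H$ and modulators to $\mathsf{ved}^+_H\le\lambda$, with $\lambda\ge1$. It states that a polynomial kernel exists exactly when $H$ is a clique, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

Their kernel also works for $\mathsf{bed}^+_H$, and its degree is a tower of height $\lambda$. For treedepth, their lower bound requires that no independent set separates $H$, which leaves out even $C_4$. They observed that connectivity of $H$ cannot be dispensed with. They asked whether it can replace biconnectivity, and whether the tower can be lowered.

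**Our contribution.** A *block graph* is a graph all of whose blocks are cliques. Trees and cliques are examples. Our main result classifies all connected graphs $H$ at all elimination distances.

**Theorem 1.1.** *Let $H$ be a connected graph with at least two vertices, let $\lambda\ge0$, and assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then $H$-SH, parameterized by the size of a given set $X$ with $\mathsf{ed}_H(G-X)\le\lambda$, has a polynomial kernel if and only if $\lambda\le1$ or $H$ is a block graph.*

*Moreover, it has a polynomial kernel for modulators to treedepth $\eta$, for every fixed $\eta$, if and only if $H$ is a block graph.*

To our knowledge, the kernel for all $\lambda$ was previously available only for cliques [4] and when subgraph and minor containment coincide, as for paths [2, 16]. The negative half of Theorem 1.1 holds in the following stronger form.

**Theorem 1.2.** *Let $H$ be a connected graph on $h$ vertices that is not a block graph. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, neither $H$-SH nor $H$-ISH has a polynomial kernel parameterized by the size of a given set $X$ satisfying both $\mathsf{ed}_H(G-X)\le2$ and $\mathsf{td}(G-X)\le2h$.*

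By (1), this lower bound applies to all four measures. It also applies to their induced analogues, which are at most $\mathsf{ed}_H$ apart from treedepth itself. In particular, the dichotomy of [4] for biconnected graphs already holds for treedepth, with no hypothesis on separators.

For cliques, we determine the order of growth of the degree of the kernel. It is governed by *blocking sets*, which are families of extra constraints that no optimal solution satisfies.

**Theorem 1.3.** *Fix $t\ge3$ and let $H=K_t$.*

1. *In a graph with $\mathsf{bed}^+_H\le\lambda$, every minimal blocking set has at most $t^{4^{\lambda+1}}$ members. Consequently, $K_t$-SH has a kernel of size $O(|X|^{\delta})$ with $\delta=2^{2^{O(\lambda)}}$ for modulators to $\mathsf{bed}^+_H\le\lambda$.*
2. *For $\lambda\ge9$, some graph with $\mathsf{ved}^+_H\le\lambda$ has a minimal blocking set with at least $d=2^{2^{\lfloor(\lambda-9)/2\rfloor}}$ members. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no kernel with $O(|X|^{d-\varepsilon})$ bits for modulators to $\mathsf{ved}^+_H\le\lambda$, for any $\varepsilon>0$.*

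Finally, the kernel for block graphs extends neither to the next measure in (1) nor to induced copies. The *double star* below is the tree with two adjacent vertices of degree three and four leaves.

**Proposition 1.4.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no polynomial kernel in either of the following cases.*

1. *$H$-SH, where $H$ is the double star and $\mathsf{ved}^+_H(G-X)\le1$.*
2. *$H$-ISH, where $H$ is the path $P_{20}$, $\mathsf{ed}_H(G-X)\le2$, and $\mathsf{td}(G-X)\le21$.*

On the other hand, $\mathsf{ved}^+_{P_3}=\mathsf{ed}_{P_3}$, because in a connected graph on at least three vertices every vertex lies in a $P_3$. So $P_3$ has a kernel for $\mathsf{ved}^+$, as also follows from [16], and the theorem of [4] does not extend verbatim to connected graphs. We do not classify the block graphs in the two settings of Proposition 1.4.

Forbidden graphs with complete blocks also play a special role in the theory of universal graphs [7, 8]. We use no result from that theory.

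**Organization of the paper.** Section 2 outlines the kernel, and Section 3 introduces the labelings used in its analysis. Section 4 contains the bounds on blocking sets. The kernels are in Section 5, and a subroutine they need is in Section 6. Section 7 proves the lower bounds, and Section 8 lists open problems.

## 2 Overview of the kernelization algorithm

**Preliminaries.** Throughout, $H$ is a fixed connected graph on $h\ge2$ vertices. A *copy* of $H$ is a subgraph isomorphic to $H$, and a graph is *$H$-free* if it has no copy. A *solution* of $G$ is a vertex set meeting all copies, and $\mathsf{opt}(G)$ is the minimum size of a solution. An instance $(G,X,k)$ asks whether $\mathsf{opt}(G)\le k$.

We identify components with their vertex sets and write $\mathsf{opt}(C)$ for $\mathsf{opt}(G[C])$. Since $H$ is connected, $\mathsf{opt}$ is additive over components.

**Definition 2.1.** If $G$ is $H$-free, then $\mathsf{ed}_H(G)=0$. Otherwise, $\mathsf{ed}_H(G)$ is the maximum over the components if $G$ is disconnected, and $1+\min_v\mathsf{ed}_H(G-v)$ if $G$ is connected. Treedepth is defined in the same way, with the empty graph as the base case.

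The measure $\mathsf{ved}^+_H$ follows the recursion for treedepth, except that every step first deletes, at no cost, the *free* vertices, meaning those in no copy of $H$.

The measure $\mathsf{bed}^+_H$ is defined like $\mathsf{ved}^+_H$, with the deletion of one vertex replaced by the deletion of a *root*. A root of a connected graph $G$ is a nonempty set $T$ such that $G[T]$ is connected and $H$-free, and every component of $G-T$ has exactly one neighbor in $T$.

Neither $\mathsf{ed}_H$ nor $\mathsf{bed}^+_H$ increases under taking induced subgraphs (see [4] for the latter). For fixed $\lambda$, exhaustive search finds an elimination process certifying $\mathsf{ed}_H\le\lambda$ in polynomial time.

**Decreasing $\mathsf{ed}_H$ by recursion.** The outer loop follows [5, 12, 16]. We reduce the number of components of $G-X$ to a polynomial in $|X|$, move one vertex of each into $X$, and recurse. Components are removed by the marking strategy of [4, 15]. If an unmarked component cannot be added back at its optimal cost, then many marked components are solved suboptimally, and it is no more expensive to delete all of $X$.

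**Labels and witnesses.** A copy of $H$ may be spread over many components. When $H$ is a block graph, we can nevertheless certify $H$-freeness locally. Each vertex receives a label of constant size that summarizes the parts of $H$ that can be embedded at it. The labels must satisfy rules, each of which involves only one clique of $G$. Thus components interact only through the labels on $X$. We show that whenever these labels force a component to pay more than its optimum, a constant number of vertices already force this.

**New challenges.** Labels contain names of vertices, because the parts of a copy must be disjoint. The number of labels is therefore unbounded, and we cannot afford one witness per label. We handle this by using the invariance of the rules under renaming. We also bound witnesses for an arbitrary *excess* over the optimum, a quantity used algorithmically in [4, Section 6]. For cliques, this stronger induction hypothesis is what removes the tower.

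## 3 Preliminaries for the analysis of blocking sets and the kernel

In Sections 3, 4.1, 5.1, and 6, $H$ is a connected block graph. Fix a graph $G$ and an infinite set $\Omega\supseteq V(G)$ of *names*.

**Definition 3.1 (patterns).** Let $R$ be a connected block graph with root vertex $\rho$ and $|R|\ge2$ vertices. Fix a block $K_R$ containing $\rho$. For $u\in V(K_R)$, let $R_u$ be the component of $R-E(K_R)$ containing $u$, rooted at $u$.

The *patterns* are $H$, rooted arbitrarily, and all rooted graphs obtained from it by repeating this splitting. There are fewer than $2h$ patterns.

The graphs $R_u$ partition $V(R)$. Hence an embedding of $R$ consists of vertex-disjoint embeddings of the $R_u$ whose roots form a clique.

A family $\mathcal A$ of $p$-subsets of $\Omega$ *covers* a $p$-set $A$ if every set of at most $h-p$ names that is disjoint from $A$ is also disjoint from some member of $\mathcal A$. The next lemma gives the representative families of Monien [17].

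**Lemma 3.2.** *For $p\le h$, every finite family of $p$-sets has a subfamily of size at most $2^h$ that covers all its members.*

*Proof.* Take a minimal such subfamily. For each of its members there is a set of size at most $h-p$ that misses this member and meets all the others. By the set-pair inequality of Bollobás [1], there are at most $\binom hp$ members. ∎

**Definition 3.3 (labelings).** A *label* is either the symbol $\bot$, or a map $\ell$ that assigns to each pattern $R$ a family $\ell(R)$ of at most $2^h$ sets of $|R|$ names, with $\ell(H)=\emptyset$. A *labeling* $\sigma$ of a vertex set gives each of its vertices $v$ a label $\sigma_v$. The vertex is *deleted* if $\sigma_v=\bot$, and *live* otherwise. There are two kinds of *rules*.

* **(R1)** If $v$ is live and $R$ is a one-vertex pattern, then $\sigma_v(R)$ covers $\{v\}$. The *scope* of this rule is $\{v\}$.
* **(R2)** Let $R$ be a larger pattern with root $\rho$, and let $g$ map $V(K_R)$ bijectively onto a clique of live vertices. If the sets $A_u\in\sigma_{g(u)}(R_u)$, for $u\in V(K_R)$, are pairwise disjoint, then $\sigma_{g(\rho)}(R)$ covers $\bigcup_uA_u$. The scope is the image of $g$.

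Let $\sigma$ label $U$ and let $\tau$ label a disjoint set $Z$. We say that $\tau$ *extends* $\sigma$ if $\sigma\cup\tau$ satisfies every rule whose scope lies in $U\cup Z$ and meets $Z$. The extension is *live* if $\tau$ deletes no vertex. A labeling is *valid* if it extends the empty labeling.

A label uses at most $s=h^22^{h+1}$ names. At most $(N+1)^s+1$ labels use only names from a given set of size $N$. Since scopes are cliques, the following facts are immediate.

**Observation 3.4.**

1. *Restricting $\sigma$ or $\tau$, or adding deleted vertices to $\tau$, preserves extension.*
2. *A labeling $\tau$ of $Z_1\sqcup Z_2$ extends $\sigma$ if and only if $\tau|_{Z_1}$ extends $\sigma$ and $\tau|_{Z_2}$ extends $\sigma\cup\tau|_{Z_1}$. If no edge joins $Z_1$ to $Z_2$, this holds if and only if both restrictions extend $\sigma$.*
3. *Let a permutation of $\Omega$ map $G[U\cup Z]$ isomorphically onto an induced subgraph of $G$. Applying it to the vertices and to the names in their labels preserves extension.*

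**Lemma 3.5.** *Let $\sigma$ label $U$, and let $D\subseteq V(G)\setminus U$.*

1. *If $\sigma$ has no live extension to $D$, then there is a set $P\subseteq U\cup D$ with $|P|\le h$ such that $\sigma|_{P\cap U}$ has no live extension to $P\cap D$.*
2. *The existence of a live extension can be decided in polynomial time.*
3. *The set $D$ has a valid labeling with no deleted vertex if and only if $G[D]$ is $H$-free. In that case, names from $D$ suffice.*

*Proof.* Discard the deleted vertices of $U$. We define families $\mathcal D_v(R)$ by induction on $|R|$.

For $v\in U$, let $\mathcal D_v(R)=\sigma_v(R)$. For $v\in D$ and $|R|=1$, let $\mathcal D_v(R)=\{\{v\}\}$. For $|R|\ge2$, a set is *produced for $(v,R)$* if it has the form $\bigcup_uA_u$, where

* $g$ maps $V(K_R)$ bijectively onto a clique in $U\cup D$ that meets $D$, with $g(\rho)=v$, and
* the sets $A_u\in\mathcal D_{g(u)}(R_u)$ are pairwise disjoint.

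For $v\in D$, let $\mathcal D_v(R)$ consist of the sets produced for $(v,R)$. A *failure* is a set produced for $(v,H)$ with $v\in D$, or a set produced for $(v,R)$ with $v\in U$ that $\sigma_v(R)$ does not cover. All these families and all failures can be computed in polynomial time.

Suppose there is no failure. For $v\in D$, let $\tau_v(R)$ be the subfamily of $\mathcal D_v(R)$ given by Lemma 3.2. Then $\tau_v(H)=\emptyset$ and (R1) holds. Every union occurring in an instance of (R2) whose scope meets $D$ is a produced set, so it is covered. Hence $\tau$ is a live extension.

Suppose there is a failure. Unfold its production recursively, stopping at vertices of $U$ and at one-vertex patterns. Let $P$ be the set of vertices of $G$ at which the sets in this unfolding occur. By induction, the unfolding of a set for $R$ involves at most $|R|$ vertices, so $|P|\le h$.

Assume that $\sigma|_{P\cap U}$ has a live extension to $P\cap D$, and let $\eta$ be the combined labeling. We claim that every set occurring for $(v,R)$ in the unfolding is covered by $\eta_v(R)$. Where the unfolding stops, this is trivial or follows from (R1).

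Otherwise the set is $A=\bigcup_uA_u$. Let $F$ be disjoint from $A$, with $|F|\le h-|R|$. One at a time, replace each $A_u$ by a member of $\eta_{g(u)}(R_u)$ that avoids $F$ and all the other current sets. This is possible by induction, because those sets together have at most $h-|R_u|$ elements and avoid $A_u$. By (R2), $\eta_v(R)$ covers the resulting union, so one of its members avoids $F$. This proves the claim.

The claim contradicts both types of failure, since the empty family covers nothing. This proves items 1 and 2.

For item 3, take $U=\emptyset$. Then $\mathcal D_v(R)$ consists exactly of the vertex sets of the embeddings of $R$ in $G[D]$ that send the root to $v$. Thus a failure is a copy of $H$. ∎

In particular, the deleted sets of the valid labelings of a set $C$ are exactly the solutions of $G[C]$.

## 4 Blocking sets and their properties

### 4.1 Bounded elimination distance implies small witnesses

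For $T\subseteq C\subseteq V(G)$, let
$$\mathsf{opt}_C(T)=|T|+\mathsf{opt}(C\setminus T).$$
This is the minimum size of a solution of $G[C]$ that contains $T$.

Let $\sigma$ label a set $U$ disjoint from $C$. Write $\mathsf{cost}(C\mid\sigma)$ for the minimum number of vertices deleted by an extension of $\sigma$ to $C$. By Lemma 3.5, it is at least $\mathsf{opt}(C)$. For $W\subseteq U\cup C$, define
$$\mathsf{val}_C(\sigma,W)=\min\{\mathsf{opt}_C(\tau^{-1}(\bot)):\ \tau\text{ extends }\sigma|_{W\cap U}\text{ to }W\cap C\}.$$
This value cannot decrease when $W$ grows.

**Lemma 4.1.** *There is a function $\beta$, depending only on $H$, with the following property. If $\mathsf{ed}_H(G[C])\le\lambda$ and $\mathsf{cost}(C\mid\sigma)\ge\mathsf{opt}(C)+q$, then some $W\subseteq U\cup C$ with $|W|\le\beta(\lambda,q)$ satisfies $\mathsf{val}_C(\sigma,W)\ge\mathsf{opt}(C)+q$. Moreover, $\beta(\lambda,1)=2^{2^{O_H(\lambda)}}$.*

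*Proof.* For $q\le0$ take $W=\emptyset$. For $q\ge1$ we use induction on $\lambda$. Our bounds will be nondecreasing in $q$.

*Base case: $\lambda=0$.* Here $\mathsf{opt}_C(T)=|T|$. If $T\subseteq C$ and $|T|<q$, then $\sigma$ has no live extension to $C\setminus T$. Let $P(T)$ be the set given by Lemma 3.5(1).

Build a search tree with root $\emptyset$, in which a node $T$ with $|T|<q-1$ has the children $T\cup\{v\}$ for $v\in P(T)\cap C$. Let $W$ be the union of the sets $P(T)$ over all nodes. Then $|W|\le(h+1)^q$.

If an extension of $\sigma|_{W\cap U}$ to $W\cap C$ deletes all of a node $T$, then it also deletes a vertex of $P(T)\cap C$, which lies outside $T$. Descending the tree shows that it deletes at least $q$ vertices.

*Inductive step for connected $C$.* Choose $r\in C$ such that $C'=C\setminus\{r\}$ has elimination distance at most $\lambda-1$. Say that a set $W\ni r$ *handles* a label $\ell$ if every extension $\tau$ of $\sigma|_{W\cap U}$ to $W\cap C$ with $\tau_r=\ell$ satisfies
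$$\mathsf{opt}_C(\tau^{-1}(\bot))\ge\mathsf{opt}(C)+q.$$
Every superset of $W$ then handles $\ell$ as well. We need one small set that handles all labels.

**Claim 4.2.** *Every label $\ell$ is handled by a set of size at most $b=h+\beta(\lambda-1,q+1)$.*

*Proof.* If $r\mapsto\ell$ does not extend $\sigma$, take the scope of a violated rule. Otherwise, let $\sigma'=\sigma\cup\{r\mapsto\ell\}$. Put $e=1$ if $\ell=\bot$, and $e=0$ otherwise. Then
$$\mathsf{cost}(C'\mid\sigma')\ge\mathsf{opt}(C)+q-e,$$
and the right-hand side is at most $\mathsf{opt}(C')+q+1$. Induction gives a set $W'$ of size at most $\beta(\lambda-1,q+1)$ with $\mathsf{val}_{C'}(\sigma',W')\ge\mathsf{opt}(C)+q-e$.

If $\tau_r=\ell$, the deleted set $T$ of $\tau$ satisfies $\mathsf{opt}_C(T)\ge e+\mathsf{opt}_{C'}(T\setminus\{r\})$. Hence $W'\cup\{r\}$ handles $\ell$. ◇

Let $\mathsf{nm}(W)$ consist of $W$ and the names used by $\sigma|_{W\cap U}$, so that $|\mathsf{nm}(W)|\le(s+1)|W|$. By Observation 3.4(3), the set of labels handled by $W$ is invariant under permutations of $\Omega$ that fix $\mathsf{nm}(W)$ pointwise.

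Fix a set $\Phi$ of $s$ names that are outside $V(G)$ and are not used by $\sigma$. Put $W_0=\{r\}$. For $0\le i\le s$, obtain $W_{i+1}$ from $W_i$ by adding a set from Claim 4.2 for every label whose names lie in $\mathsf{nm}(W_i)\cup\Phi$. By the bound on the number of such labels, $|W_{s+1}|\le(2b)^c$ for a constant $c=c(H)$.

Let $\ell$ be any label. It uses at most $s$ names, so it avoids one of the $s+1$ disjoint sets $\mathsf{nm}(W_{i+1})\setminus\mathsf{nm}(W_i)$. For this $i$, choose a permutation that fixes $\mathsf{nm}(W_{i+1})$ pointwise and sends all other names of $\ell$ into $\Phi$. The image of $\ell$ has its names in $\mathsf{nm}(W_i)\cup\Phi$, so $W_{i+1}$ handles it. By invariance, $W_{i+1}$ handles $\ell$. Thus $W_{s+1}$ handles every label.

*Inductive step for arbitrary $C$.* The quantities $\mathsf{cost}$, $\mathsf{opt}$, and $\mathsf{val}$ are additive over the components $C_i$ of $G[C]$. Choose integers $0\le q_i\le\mathsf{cost}(C_i\mid\sigma)-\mathsf{opt}(C_i)$ with sum $q$. At most $q$ of them are positive. Take the union of the corresponding sets from the connected case.

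We may therefore set $\beta(0,q)=(h+1)^q$ and $\beta(\lambda,q)=q\,(2h+2\beta(\lambda-1,q+1))^c$. This gives the stated growth. ∎

### 4.2 A doubly exponential upper bound for cliques

For the rest of this section, let $H=K_t$ with $t\ge3$. Let $\mathcal B$ be a family of cliques of $G$, each with at most $t-1$ vertices. A *solution of $(G,\mathcal B)$* is a solution of $G$ that meets every member of $\mathcal B$. The *excess* of $\mathcal B$ is the minimum size of such a solution minus $\mathsf{opt}(G)$. We allow $\emptyset\in\mathcal B$, in which case the excess is infinite.

A *blocking set* is a family of positive excess. Say that $G$ is *$f$-bounded*, for a function $f\ge1$, if for every $q\ge1$ each family of excess at least $q$ has a subfamily of size at most $f(q)$ and excess at least $q$.

**Lemma 4.3.** *If $N$ is a set of free vertices and $G-N$ is $f$-bounded, then $G$ is $g$-bounded for $g(q)=\prod_{i=1}^q t f(i)$.*

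*Proof.* We use induction on $q$, the case $q=0$ being trivial. Let $\mathcal B$ have excess at least $q$. Since $\mathsf{opt}(G-N)=\mathsf{opt}(G)$, the family $\{B\setminus N:B\in\mathcal B\}$ has excess at least $q$ in $G-N$. So there is $\mathcal B_0\subseteq\mathcal B$ with $|\mathcal B_0|\le f(q)$ such that every solution of $(G,\mathcal B_0)$ avoiding $N_0=N\cap\bigcup\mathcal B_0$ has size at least $\mathsf{opt}(G)+q$.

For $v\in N_0$, the members of $\mathcal B$ avoiding $v$ have excess at least $q-1$. By induction, at most $g(q-1)$ of them form a family $\mathcal B_v$ of excess at least $q-1$. A solution of $(G,\mathcal B_v)$ that contains $v$ remains a solution without $v$, so it has size at least $\mathsf{opt}(G)+q$.

The union of $\mathcal B_0$ and the families $\mathcal B_v$ thus has excess at least $q$. Its size is at most $f(q)+(t-1)f(q)g(q-1)\le g(q)$. ∎

Taking $N=V(G)$ and $f=1$ shows that $K_t$-free graphs are $t^q$-bounded.

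**Lemma 4.4.** *Let $a_\lambda=2\cdot4^\lambda-\frac43$. Every graph $G$ with $\mathsf{bed}^+_H(G)\le\lambda$ is $t^{a_\lambda2^q}$-bounded.*

*Proof.* The case $\lambda=0$ follows from $q\le\frac23 2^q$. Let $\lambda\ge1$, and let $G'$ be $G$ without its free vertices. In each component of $G'$, choose a root whose deletion decreases the measure. Let $T$ be the union of these roots.

For $v\in T$, let $C(v)$ consist of $v$ and the components of $G'-T$ adjacent to $v$. These sets partition $V(G')$. Every clique lies in $T$ or in some $C(v)$, and every $t$-clique lies in some $C(v)$. Hence $\mathsf{opt}(G')=\sum_v\mathsf{opt}(C(v))$.

Let $\mathcal B$ have excess at least $q$ in $G'$, and put $M=t^{a_{\lambda-1}2^{q+1}}$. Consider the solutions of $G'[C(v)]$ that meet the members of $\mathcal B$ inside $C(v)$. Let $\mathsf{opt}(C(v))+d_v$ be the minimum size of those containing $v$. Let $\mathsf{opt}(C(v))+k_v$ be the minimum size of those avoiding $v$.

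For $p\le q$, each true inequality $d_v\ge p$ or $k_v\ge p$ is *certified* by at most $M$ members of $\mathcal B$, meaning that it remains true when only those members are kept. To see this, apply induction to $C(v)\setminus\{v\}$, whose measure is at most $\lambda-1$.

* For $d_v$, use the members that avoid $v$.
* For $k_v$, use the sets $B\setminus\{v\}$, where $B$ is a member or a $t$-clique containing $v$.

In both cases the required excess is at most $p+1$, since deleting $v$ lowers the optimum by at most one.

Let $o_v=\min(d_v,k_v)$. If $\sum_vo_v\ge q$, choose integers $0\le p_v\le o_v$ with sum $q$. The certificates of $d_v\ge p_v$ and $k_v\ge p_v$ have at most $2qM$ members in total, and together they have excess at least $q$.

Otherwise, let $q_0=\sum_vo_v<q$ and $T_1=\{v\in T:d_v>o_v\}$. Choose a cheapest local solution in every $C(v)$, one containing $v$ whenever $v\notin T_1$. Their union meets every member of $\mathcal B$ that is not contained in $T_1$. Hence at least $q-q_0$ vertices are needed to meet the members contained in $T_1$. As $G'[T_1]$ is $K_t$-free, this is already true of a subfamily $\mathcal B_1$ of at most $t^q$ of these members.

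Add to $\mathcal B_1$ the certificates of $d_v\ge o_v$ and $k_v\ge o_v$ for all $v\in T$. For $v\in\bigcup\mathcal B_1$, use $d_v\ge o_v+1$ in place of the first inequality. A solution $S$ for the resulting family satisfies
$$|S|\ \ge\ \sum_{v}\bigl(\mathsf{opt}(C(v))+o_v\bigr)+\Bigl|S\cap\bigcup\mathcal B_1\Bigr|\ \ge\ \mathsf{opt}(G')+q.$$
At most $q+(t-1)t^q\le t^{q+1}$ vertices need a nonempty certificate. So in both cases we used at most $t^q+2Mt^{q+1}\le t^{q+2}M$ members.

By Lemma 4.3, $G$ is $g$-bounded with
$$\log_tg(q)\le\sum_{i=1}^q\bigl(i+3+a_{\lambda-1}2^{i+1}\bigr)\le(a_{\lambda-1}+1)2^{q+2}=a_\lambda2^q.\qquad∎$$

### 4.3 Doubly exponential blocking sets

Call an independent set $I$ of a graph $Q$ *critical* if no optimal solution contains $I$, while $I\setminus\{b\}$ is contained in an optimal solution for every $b\in I$. The singletons of a critical set form a minimal blocking set.

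**Lemma 4.5.** *For $\lambda\ge9$, some graph with $\mathsf{ved}^+_H\le\lambda$ has a critical set of size at least $2^{2^{\lfloor(\lambda-9)/2\rfloor}}$.*

*Proof.* All graphs we construct are connected and have no free vertex.

Start with three disjoint $t$-cliques, the $i$th containing distinct vertices $b_i$ and $c_i$. Add a fourth $t$-clique consisting of $c_1,c_2,c_3$ and $t-3$ new vertices. The optimum is $3$, and $\{b_1,b_2,b_3\}$ is critical. Eliminating $c_1,c_2,c_3$ in turn shows that $\mathsf{ved}^+_H\le3$.

Now let $Q$ have a critical set $I$ of size $M\ge3$, and put $n=\lceil M/2\rceil$. To build $Q'$, take copies $Q^0,\dots,Q^n$ of $Q$, with critical sets $I^0,\dots,I^n$, and new vertices $v_1,\dots,v_n,r_1,r_2$.

To *wire* a vertex $p$ to $v_j$ means to create a $(t-1)$-clique from $p$, $v_j$, and $t-3$ new vertices. This clique is called a *wire*, and it is joined completely to $r_1$ and to $r_2$. We add the following wires.

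* Each vertex of $I^0$ is wired to one $v_j$, in such a way that every $v_j$ is used.
* For $i\ge1$, some $n-1$ vertices of $I^i$ are wired bijectively to the vertices $v_j$ with $j\ne i$.

Let $I'$ consist of the unwired vertices of $I^1,\dots,I^n$. It is independent, and $|I'|=n(M-n+1)\ge M^2/4$.

Since the sets $I^i$ are independent, every new $t$-clique is a wire together with $r_1$ or $r_2$. The graph $Q'-r_1$ is still connected and has no free vertex. In $Q'-\{r_1,r_2\}$, all vertices outside the copies are free. Therefore $\mathsf{ved}^+_H(Q')\le\mathsf{ved}^+_H(Q)+2$.

Put $m=(n+1)\mathsf{opt}(Q)$. A solution of $Q'$ of size $m$ would be optimal in every copy and use no other vertex. It would then contain $I^0$, which is impossible. So $\mathsf{opt}(Q')\ge m+1$.

Let $b\in I'\cap I^i$. Take $v_i$ and an optimal solution of $Q^i$ containing $I^i\setminus\{b\}$. In every other copy, take an optimal solution containing all of the critical set except possibly one vertex wired to $v_i$. This gives a solution of size $m+1$ containing $I'\setminus\{b\}$.

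Suppose that a solution $S$ of size $m+1$ contains $I'$. It has at most one vertex outside the copies. So it misses $r_1$ or $r_2$, and must meet every wire.

* If $S$ has no vertex outside the copies, it contains every $I^i$. Then $|S|\ge m+n+1$, a contradiction.
* Otherwise, $S$ is optimal in every copy. For some $i\ge1$, its extra vertex lies only in wires through $v_i$. Then $S$ contains $I^i$, again a contradiction.

Thus $I'$ is critical. The first sizes obtained are $3,4,6,12$, the last with $\mathsf{ved}^+_H\le9$. From there, each step at least squares $M/4$ and adds at most two to the measure. ∎

## 5 Polynomial kernels

We first recall the case $\lambda=0$. Here $X$ is a solution, so we may assume $k<|X|$. Consider the family of vertex sets of copies of $H$. While it contains a sunflower with $k+2$ petals, discard one set of that sunflower. This leaves $O(k^h)$ sets with the same hitting sets of size at most $k$ (see [11]). The subgraph induced by their union is an equivalent instance. We output it with its whole vertex set as the modulator.

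### 5.1 Block graphs

**Lemma 5.1.** *Let $\mathsf{ed}_H(G-X)\le\lambda$ and $\beta=\beta(\lambda,1)$. In polynomial time, one can delete all but $O((|X|+1)^{\beta+1})$ components of $G-X$, so that $\mathsf{opt}(G)$ drops by exactly the sum of the optima of the deleted components.*

*Proof.* Let $C$ be a component of $G-X$. Let $Y\subseteq X$, and let $z_1,\dots,z_p$ be distinct vertices of $C$, with $|Y|+p\le\beta$. Their *signature* records

* the set $Y$ and the number $p$,
* the adjacencies among the $z_i$ and between the $z_i$ and $Y$, and
* the sets $J\subseteq\{1,\dots,p\}$ for which $\mathsf{opt}_C(\{z_i:i\in J\})=\mathsf{opt}(C)$.

There are $O((|X|+1)^\beta)$ signatures. By Lemma 6.1 below, those occurring in each component can be listed in polynomial time. For each signature, mark $|X|+s\beta$ components in which it occurs, or all of them if there are fewer.

We delete the unmarked components one at a time. Let $C$ be one of them, and let $S$ be an optimal solution of $G-C$. It suffices to prove $\mathsf{opt}(G)\le|S|+\mathsf{opt}(C)$, as the reverse inequality is clear.

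By Lemma 3.5(3), $G-C$ has a valid labeling $\eta$ with deleted set $S$ that uses no name from $C$. Let $\sigma=\eta|_X$. If $\mathsf{cost}(C\mid\sigma)=\mathsf{opt}(C)$, then $\eta$ and a cheapest extension of $\sigma$ to $C$ form a valid labeling of $G$, and we are done.

Otherwise, Lemma 4.1 gives $Y\subseteq X$ and $Z=\{z_1,\dots,z_p\}\subseteq C$ with $|Y|+p\le\beta$ and
$$\mathsf{val}_C(\sigma,Y\cup Z)>\mathsf{opt}(C).\tag{2}$$
Since $C$ is unmarked, this signature occurs in $|X|+s\beta$ marked components. At least $|X|$ of them contain no name used by $\sigma|_Y$. Let $C'$ be one of these, with corresponding vertices $Z'=\{z'_1,\dots,z'_p\}$.

The permutation exchanging each $z_i$ with $z_i'$ fixes $Y$ and its labels. It therefore turns $\eta|_{Z'}$ into an extension of $\sigma|_Y$ to $Z$, with deleted set $\{z_i:z'_i\in S\}$. By (2), this set lies in no optimal solution of $G[C]$. As the signatures agree, $S\cap Z'$ lies in no optimal solution of $G[C']$. Hence $|S\cap C'|>\mathsf{opt}(C')$.

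Summing over the components gives $|S|\ge|X|+\mathsf{opt}(G-X-C)$. Consequently,
$$\mathsf{opt}(G)\le|X|+\mathsf{opt}(G-X)\le|S|+\mathsf{opt}(C).\qquad∎$$

**Theorem 5.2.** *For every connected block graph $H$ and every $\lambda$, $H$-SH has a kernel of size $O(|X|^\delta)$, with $\delta=2^{2^{O_H(\lambda)}}$, for modulators to $\mathsf{ed}_H\le\lambda$.*

*Proof.* Apply Lemma 5.1 and decrease $k$ accordingly, rejecting if it becomes negative. From each remaining component of positive elimination distance, move into $X$ a vertex whose deletion decreases that distance. The new modulator has size $O((|X|+1)^{\beta(\lambda,1)+1})$ and leaves elimination distance at most $\lambda-1$. After $\lambda$ rounds, apply the kernel for $\lambda=0$. ∎

### 5.2 Elimination distance one

**Theorem 5.3.** *For every connected graph $H$, $H$-SH has a polynomial kernel for modulators to $\mathsf{ed}_H\le1$.*

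*Proof.* Every component of $G-X$ has optimum $0$ or $1$. Put $b=h^2+h$, and consider the components of optimum $1$. Define signatures as above, with $b$ in place of $\beta$ and without the third item. Mark up to $|X|+b$ components for each signature.

Let $C$ be an unmarked component of optimum $1$, and let $S$ be an optimal solution of $G-C$. We show that $\mathsf{opt}(G)\le|S|+1$. Fix a copy $H_0$ in $C$. We may assume that for every $v\in V(H_0)$ the graph $G-S-v$ contains a copy $H_v$.

Let $P$ be the union of the vertex sets of $H_0$ and all the $H_v$. Then $|P|\le b$, $P\cap S=\emptyset$, and $\mathsf{opt}(P)\ge2$. At least $|X|$ marked components $C'$ are disjoint from $P$ and have the signature of $P\cap X$ and $P\cap C$. Replacing $P\cap C$ by its counterpart in $C'$ gives a graph isomorphic to $G[P]$. So $|S\cap C'|\ge2$, and we conclude as in Lemma 5.1.

We may thus delete all unmarked components of optimum $1$, decreasing $k$ by one for each. Move a one-vertex solution of each marked component into $X$, and apply the kernel for $\lambda=0$. ∎

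### 5.3 The degree of the kernel for cliques

*Proof of Theorem 1.3(1).* Lemma 4.4 with $q=1$ gives the bound $\beta=t^{4^{\lambda+1}}$.

The definition of $\mathsf{mmbs}_t$ in [4] also allows a background family $\mathcal F$ of excess zero, and calls $\mathcal B$ blocking if $\mathcal F\cup\mathcal B$ has positive excess. The same bound holds there: apply Lemma 4.4 to $\mathcal F\cup\mathcal B$ and keep the selected members of $\mathcal B$.

We now use the kernel of [4, Section 5]. It takes an upper bound $\beta$ on $\mathsf{mmbs}_t$ for graphs with $\mathsf{bed}^+_H\le\lambda$, and uses it only to set the size of its chunks to $(t-1)\beta$. Each of its $\lambda$ rounds raises $|X|$ to a power $O_t(\beta)$, and a final step raises it to a power $O_t(1)$. With our value of $\beta$, the degree is $2^{O_t(\lambda4^\lambda)}$. ∎

## 6 Computing an optimal solution in graphs with bounded $\mathsf{ed}_H$

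**Lemma 6.1.** *For a fixed connected block graph $H$ and fixed $\lambda$, the value $\mathsf{opt}(G)$ can be computed in polynomial time when $\mathsf{ed}_H(G)\le\lambda$.*

*Proof.* Find an elimination process of depth at most $\lambda$, and call the $H$-free components at which it stops *leaves*. For every component $C$ arising in the process, all neighbors of $C$ are among the at most $\lambda$ vertices eliminated above it. An optimal solution has at most $\lambda$ vertices in each leaf, since otherwise we could replace them by the neighbors of the leaf.

We process each component $C$ recursively, given a labeling $\sigma$ of the vertices above it.

* If $C$ is a leaf, return the minimum size of a set $T\subseteq C$ with $|T|\le\lambda$ such that $\sigma$ has a live extension to $C\setminus T$. Return $\infty$ if there is none. This takes polynomial time by Lemma 3.5(2).
* Otherwise, let $r$ be the vertex eliminated from $C$. Try every label for $r$ that extends $\sigma$ and has its names in $V(G)$. For each, add up the results for the components of $C\setminus\{r\}$, plus one if $r$ is deleted. Return the minimum.

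There are polynomially many labels and the depth is constant, so the running time is polynomial. Sum the results over the components of $G$. By Observation 3.4, a finite total counts the deleted vertices of a valid labeling, so it is at least $\mathsf{opt}(G)$. The labeling that Lemma 3.5(3) gives for an optimal solution shows equality. ∎

## 7 Hardness results

A Hitting Set instance consists of nonempty sets $E_1,\dots,E_m\subseteq\{1,\dots,n\}$ and an integer $k$. It asks whether at most $k$ elements meet all the sets.

**Proposition 7.1 (Dell and van Melkebeek [10]).** *Let $d\ge2$ and $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, no polynomial-time algorithm maps Hitting Set instances with sets of size $d$ to equivalent instances, of any problem, with $O(n^{d-\varepsilon})$ bits.*

### 7.1 Chains of cells

Our reductions use the chain layout of [4]. An *encoding* of a Hitting Set instance is a graph $G$ whose vertices are partitioned into *rows* $X_1,\dots,X_n$ and *columns* $C_1,\dots,C_m$, with the following structure.

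* Each row has constant size and a distinguished vertex $x_i$.
* For $i\in E_j$, there is an induced copy of $H$ in $X_i\cup C_j$, called a *cell*. It contains $x_i$ and two distinct vertices $a_{ij},b_{ij}\in C_j$.
* For consecutive elements $i<i'$ of $E_j$, there is an induced copy of $H$ in $C_j$, called a *link*. It contains $b_{ij}$ and $a_{i'j}$.
* The links are pairwise disjoint, and every vertex of a link lies in at most one cell.

The modulator is $X=\bigcup_iX_i$. Given a hitting set $I$, choose $i_j\in I\cap E_j$ for every $j$, and define
$$Z_I=\{x_i:i\in I\}\cup\{b_{ij}:i\in E_j,\ i<i_j\}\cup\{a_{ij}:i\in E_j,\ i>i_j\}.$$
This set meets every cell. In each link it contains exactly one of $b_{ij}$ and $a_{i'j}$.

**Lemma 7.2.** *Consider either $H$-SH or $H$-ISH, and suppose that every $Z_I$ is a solution. Then there is a hitting set of size at most $k$ if and only if $G$ has a solution of size at most $k+\sum_j(|E_j|-1)$.*

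*Proof.* The forward direction is given by $Z_I$. Conversely, let $Z$ be such a solution, and let $I$ index the rows that it meets. The links force $|Z\cap C_j|\ge|E_j|-1$.

If equality holds, then $Z\cap C_j$ consists of one vertex per link, so it meets at most $|E_j|-1$ cells. Some cell of column $j$ is then met in its row, and $I\cap E_j\neq\emptyset$. Adding to $I$ one element of each set it misses therefore gives a hitting set of size at most $k$. ∎

Since $|X|=O(n)$, a polynomial-time construction of such encodings rules out polynomial kernels, by Proposition 7.1 with $d$ large.

### 7.2 Graphs with a non-complete block

Let $B$ be a block of $H$ that is not a clique, so that $B$ is 2-connected. For $u\in V(B)$, the *branch* $H_u$ is the component of $H-E(B)$ containing $u$.

Let $G_0$ be a graph with a homomorphism $\pi$ to $B$. Define $G_0^+$ by gluing to every vertex $v$ a private copy of $H_{\pi(v)}$, with $v$ in the role of $\pi(v)$. The next lemma lets us concentrate on $B$.

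**Lemma 7.3.** *If $G_0$ is $B$-free, then $G_0^+$ is $H$-free.*

*Proof.* Let $\mathcal T$ be the tree whose nodes are the vertices and the blocks of $H$, each block being adjacent to its vertices. Define a tree $\mathcal T^+$ in the same way for $G_0^+$, but treating all of $G_0$ as one block. The map $\pi$ extends to a homomorphism $\mathcal T^+\to\mathcal T$ that sends $G_0$ to $B$.

Suppose that $\varphi$ embeds $H$ in $G_0^+$. It maps each block of $H$ into exactly one block node of $\mathcal T^+$, so it induces a homomorphism $\mathcal T\to\mathcal T^+$. Let $\psi=\pi\circ\varphi$.

The images $\psi^i(\mathcal T)$ decrease to a subtree on which $\psi$ is an automorphism. This automorphism fixes the central node or the central edge. It cannot reverse an edge, because it maps vertices to vertices and blocks to blocks. So $\psi$ fixes some node $c$.

Let $r$ be the distance from $c$ to $B$ in $\mathcal T$. Since $\pi(\varphi(c))=c$, the ball of radius $r$ around $\varphi(c)$ in $\mathcal T^+$ is a copy of the ball of radius $r$ around $c$ in $\mathcal T$, with $G_0$ in place of $B$. Indeed, apart from this node, each ball lies in a single branch.

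Count the copies of $B$ contained in the block nodes of each ball. The ball around $\varphi(c)$ has exactly one copy fewer, because $G_0$ is $B$-free. Yet $\varphi$ maps the copies counted around $c$ injectively to copies counted around $\varphi(c)$. This is a contradiction. ∎

*Proof of Theorem 1.2.* A *separator* of $B$ is a set $S$ such that $B-S$ is disconnected. Separators exist, and each has at least two vertices. The *spread* of a separator is the minimum distance in $B$ between two of its vertices.

Choose a separator $S$ of maximum spread $D$ and, subject to this, of minimum size. Fix $f\in S$, and put $Y=S\setminus\{f\}$. Fix vertices $a$ and $b$ in different components of $B-S$.

We build $G_0$ as follows.

* For each $i$, take a copy $Y_i$ of $B[Y]$, and choose $x_i\in Y_i$.
* For each $j$, take a copy $f_j$ of $f$.
* For each $i\in E_j$, take a copy $J_{ij}$ of $B-S$. Add the edges that make $B_{ij}=Y_i\cup\{f_j\}\cup J_{ij}$ a copy of $B$. Let $a_{ij}$ and $b_{ij}$ be its copies of $a$ and $b$.
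* For consecutive $i<i'$ in $E_j$, add a copy of $B$ in which $b_{ij}$ plays $b$, $a_{i'j}$ plays $a$, and all other vertices are new. Call the new vertices *inner*.

Sending each vertex to its role defines a homomorphism $\pi:G_0\to B$. Let $G=G_0^+$. Row $i$ consists of $Y_i$ and its branches, and the other vertices belong to the column for which they were created. The copies of $B$ above, together with their branches, are the cells and the links. They are induced because $\pi$ is a homomorphism. So $G$ is an encoding.

**Claim 7.4.** *We have $\mathsf{td}(G-X)\le2h$ and $\mathsf{ed}_H(G-X)\le2$.*

*Proof.* Distinct columns are nonadjacent. Delete $f_j$ from column $j$. A remaining component that contains no link has fewer than $h$ vertices.

Any other component consists of one link, the component of $J_{ij}$ containing $b_{ij}$, and the component of $J_{i'j}$ containing $a_{i'j}$, with their branches. Here we use that $S$ separates $a$ from $b$. Such a component has fewer than $2h$ vertices, which gives the treedepth bound.

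After $b_{ij}$ is also deleted, every block of its remaining part of $G_0$ has fewer vertices than $B$. By Lemma 7.3, what remains of the component is $H$-free. ◇

**Claim 7.5.** *For every hitting set $I$, the graph $G_0-Z_I$ is $B$-free.*

*Proof.* Suppose that it contains a copy $B'$. Each link has lost a vertex, and its inner vertices are attached to the rest of $G_0-Z_I$ through a single vertex. Since $B'$ is 2-connected, it has no inner vertex. So it lies in the union $\Gamma$ of the graphs $B_{ij}$. Let $F=\{f_1,\dots,f_m\}$. Note that $\pi$ does not increase distances.

Every path in $\Gamma$ between two vertices of $F$ visits some $Y_i$, and so has length at least $2D$. If $B'-F$ were disconnected, then $V(B')\cap F$ would be a separator of $B'$ of spread at least $2D$. This contradicts the maximality of $D$. Hence $B'-F$ is connected, and it lies in $Y_i\cup\bigcup_jJ_{ij}$ for a single $i$.

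The set $V(B')\cap Y_i$ is smaller than $S$, and its vertices are at pairwise distance at least $D$. By the choice of $S$, it does not separate $B'$. Hence $B'-Y_i$ is connected, and it lies in $\{f_j\}\cup J_{ij}$ for a single $j$. Here $J_{ij}=\emptyset$ if $i\notin E_j$.

If $i\notin E_j$, then $B'$ has at most $|S|$ vertices. If $i\in E_j$, then $B'$ lies in $B_{ij}\setminus Z_I$. In both cases it has fewer vertices than $B$, a contradiction. ◇

The graph $G-Z_I$ consists of $(G_0-Z_I)^+$ and components with fewer than $h$ vertices. By Lemma 7.3 it is $H$-free, so $Z_I$ is a solution for both problems. Lemma 7.2 completes the proof. ∎

*Proof of Theorem 1.1.* Combine Theorems 1.2, 5.2, and 5.3 with the inequality $\mathsf{ed}_H\le\mathsf{td}$. ∎

### 7.3 The degree is doubly exponential

We adapt the reduction of Hols, Kratsch, and Pieterse [14] for Vertex Cover.

*Proof of Theorem 1.3(2).* Let $Q$ be given by Lemma 4.5, with a critical set of size $d'\ge d$. Consider a Hitting Set instance whose sets have size $d'$.

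Create a $(t-1)$-clique $X_i$ for each element $i$, and a copy of $Q$ for each set $E_j$. Match the critical set of that copy with $E_j$, and join the vertex matched to $i$ completely to $X_i$. The only new $t$-cliques consist of some $X_i$ and one of its neighbors. The union $X$ of the $X_i$ has size $(t-1)n$, and $\mathsf{ved}^+_H(G-X)\le\lambda$.

Given a hitting set, delete one vertex of $X_i$ for each of its elements $i$. By criticality, each copy of $Q$ then has an optimal solution meeting all of its remaining new cliques.

Conversely, a solution that misses $X_i$ for every $i\in E_j$ contains the whole critical set of the $j$th copy, and so pays an extra vertex there. As in Lemma 7.2, a hitting set of size at most $k$ exists if and only if $\mathsf{opt}(G)\le k+m\cdot\mathsf{opt}(Q)$. Proposition 7.1 gives the result. ∎

### 7.4 Limits of the kernel for block graphs

*Proof of Proposition 1.4.* In both cases we construct an encoding and apply Lemma 7.2.

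*The double star.* Row $i$ consists of $x_i$ and two leaves attached to it. For $i\in E_j$, add a vertex $w_{ij}$ adjacent to $x_i$, $a_{ij}$, and $b_{ij}$, which completes a cell. Each link is a double star having $b_{ij}$ and $a_{i'j}$ among its leaves, and its other vertices are new.

In $G-X$, only the centers of links have degree at least three. So the links are the only copies of $H$, and deleting the free vertices leaves their disjoint union. Thus $\mathsf{ved}^+_H(G-X)\le1$.

In $G-Z_I$, every $w_{ij}$ and one center of every link have lost a neighbor. No two vertices of degree at least three are then adjacent, so $Z_I$ is a solution.

*The induced path.* Write $H=p_1\cdots p_{20}$. Row $i$ is a copy of $H-\{p_2,p_3,p_4\}$, with $x_i$ playing $p_1$. Column $j$ consists of

* the vertices $a_{ij}$ and $b_{ij}$ for $i\in E_j$,
* the links, each an induced $P_{20}$ with ends $b_{ij}$ and $a_{i'j}$, and
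* a vertex $f_j$ adjacent to all the rest of the column.

Row $i$ has no neighbor among the $f_j$. It is joined to $a_{ij}$ and $b_{ij}$ as $H$ prescribes for $p_2$ and $p_4$. It is completely joined to every other vertex outside the row, and we call those vertices *foreign* to $i$. With $f_j$ as $p_3$, we obtain the cells. Deleting $f_j$ leaves paths on at most $20$ vertices, which gives the bounds on $\mathsf{ed}_H$ and $\mathsf{td}$.

Suppose that $G-Z_I$ contains an induced path $P$ on $20$ vertices. If $P$ avoids the rows, it lies in one column and avoids $f_j$. It is then a link, but $Z_I$ meets every link.

So $P$ meets some row $i$, and it has at most two vertices foreign to $i$. If it has at least one, then it also has at most two vertices in row $i$. Deleting these at most four vertices splits $P$ into at most five paths, each inside a set $\{a_{ij},f_j,b_{ij}\}$. This gives $|P|\le19$, a contradiction.

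Hence $P$ lies in the union of the cells of row $i$. If $i\in I$, then $x_i$ is deleted. Otherwise, one of $a_{ij}$ and $b_{ij}$ is deleted in every cell of the row. In both cases the union becomes a forest whose paths have at most $19$ vertices, again a contradiction. ∎

## 8 Further research

**Block graphs under the smaller measures.** For $\mathsf{ved}^+_H$ and $\mathsf{bed}^+_H$ with $\lambda\ge2$, Theorem 1.2 settles every connected graph that is not a block graph, and [4] settles the cliques. For $\mathsf{ved}^+_H$, the path $P_3$ and the double star show that the remaining block graphs fall on both sides. Which of them admit polynomial kernels?

**Induced copies.** For connected $H$ and modulators to bounded treedepth, the induced problem remains unclassified only when $H$ is a non-complete block graph. Proposition 1.4 shows that the answer differs from Theorem 1.1.

**The exact degree.** For cliques and the measures $\mathsf{ved}^+_H$ and $\mathsf{bed}^+_H$, Theorem 1.3 places $\log_2\log_2\delta$ between $\lambda/2-O(1)$ and $2\lambda+O_t(\log\lambda)$. The right constant is open. We also do not know whether the doubly exponential degree in Theorem 5.2 is necessary for some block graph.

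## References

1. B. Bollobás. On generalized graphs. *Acta Math. Acad. Sci. Hungar.* 16, 1965.
2. M. Bougeret, E. Brandwein, and I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. *STACS 2026*. arXiv:2512.13210.
3. M. Bougeret, B. M. P. Jansen, and I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. *SIAM J. Discrete Math.*, 2022.
4. M. Bougeret, B. M. P. Jansen, and I. Sau. Kernelization dichotomies for hitting subgraphs under structural parameterizations. *ICALP 2024*. Section numbers refer to arXiv:2404.16695.
5. M. Bougeret and I. Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? *Algorithmica*, 2019.
6. J. Bulian and A. Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. *Algorithmica*, 2016.
7. G. Cherlin and S. Shelah. Universal graphs with a forbidden subgraph: block path solidity. *Combinatorica* 36, 2016.
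8. G. Cherlin, S. Shelah, and N. Shi. Universal graphs with forbidden subgraphs and algebraic closure. *Adv. Appl. Math.* 22, 1999.
9. D. Dekker and B. M. P. Jansen. Kernelization for Feedback Vertex Set via elimination distance to a forest. *Discrete Appl. Math.*, 2024.
10. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.
11. J. Flum and M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.
12. J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. Syst. Sci.*, 2017.
13. A. Ghazy, J. Greilhuber, and T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-Minor Deletion. *IPEC 2026*. arXiv:2610.18719.
14. E.-M. C. Hols, S. Kratsch, and A. Pieterse. Elimination distances, blocking sets, and kernels for Vertex Cover. *SIAM J. Discrete Math.*, 2022.
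15. B. M. P. Jansen and H. L. Bodlaender. Vertex Cover kernelization revisited. *Theory Comput. Syst.*, 2013.
16. B. M. P. Jansen and A. Pieterse. Polynomial kernels for hitting forbidden minors under structural parameterizations. *Theor. Comput. Sci.*, 2020.
17. B. Monien. How to find long paths efficiently. *Ann. Discrete Math.* 25, 1985.
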